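\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Riemann--Hilbert problems with dense BPS rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeland attaches a Riemann--Hilbert problem to every convergent BPS structure. We show that this problem has no solution if the structure is integral, the classes on each ray are proportional, and the coupled rays are dense in some sector. This holds for every constant term and even if poles are allowed. In particular there is no solution for generic holomorphic quadratic differentials or for wild Kronecker quivers. The obstruction sits at the edges of the half-planes on which solutions are sought: we prove that the jump and limit conditions can always be met on horodiscs.
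\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Donaldson--Thomas invariants of a stability condition define automorphisms of an algebraic torus, one for each ray in the plane \cite{KS08}. These automorphisms behave like the Stokes factors of an irregular connection, so one may look for functions that have them as their jumps. Building on work of Gaiotto, Moore and Neitzke \cite{GMN10,Gai14}, Bridgeland \cite{Bri19} turned this into a precise Riemann--Hilbert problem for every convergent BPS structure and left the existence of solutions open.

The problem has since been solved in several families, in which the BPS classes pairwise commute or the rays are nowhere dense. Many basic examples are of neither kind. The saddle connections of a closed flat surface have dense directions, and the stable representations of a Kronecker quiver with three or more arrows have phases dense in an interval. In this paper we settle the existence question for such structures. The answer is negative.

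\medskip
\paragraph{\textbf{The setup and the main theorem}}
A \emph{BPS structure} consists of a lattice $\Gamma$ with an integral skew form $\langle\cdot,\cdot\rangle$, a homomorphism $Z\colon\Gamma\to\CC$, and a function $\Omega\colon\Gamma\to\QQ$ with $\Omega(-\gamma)=\Omega(\gamma)$. We write $|\gamma|=|Z(\gamma)|$ and $\theta(\gamma)=\arg Z(\gamma)$. If $\Omega(\gamma)\neq0$, then the class $\gamma$ and the direction $\theta(\gamma)$ are called \emph{active}. One requires $\Omega(0)=0$ and the \emph{support property}: for some norm on $\Gamma_\RR=\Gamma\otimes\RR$ every active class satisfies $\|\gamma\|\leq|\gamma|$. Throughout the paper we assume that the BPS structure is
\begin{itemize}
\item \emph{integral}: $\Omega$ takes values in $\ZZ$;
\item \emph{convergent}: $R_0:=\inf\{R>0:\sum_\gamma|\Omega(\gamma)|e^{-R|\gamma|}<\infty\}$ is finite;
\item of \emph{rank one}: active classes with the same direction are proportional.
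\end{itemize}
Convergence is needed to pose the problem. The rank one condition holds for all $Z$ outside countably many real hypersurfaces.

The \emph{twisted torus} $\TT$ is the set of maps $X\colon\Gamma\to\CC^*$ with $X(\alpha+\beta)=(-1)^{\langle\alpha,\beta\rangle}X(\alpha)X(\beta)$. Each direction $\theta$ gives a partially defined automorphism $\calK_\theta$ of $\TT$ by
\begin{equation}\label{eq:K}
(\calK_\theta X)(\beta)=X(\beta)\prod_{\theta(\gamma)=\theta}\bigl(1-X(\gamma)\bigr)^{\Omega(\gamma)\langle\gamma,\beta\rangle}.
\end{equation}
For an interval $J$ of directions, $S_J$ denotes the composition of the $\calK_\theta$ with $\theta\in J$, applied in increasing order of $\theta$; see Section~\ref{sec:sector}. Let $\HH_\theta=\{t\in\CC^*:\Re(e^{i\theta}/t)>0\}$ and fix a \emph{constant term} $\xi\in\TT$. The Riemann--Hilbert problem of \cite[Section~4]{Bri19}, with poles allowed as in \cite{Bar20,All21,BM23}, asks for meromorphic maps $X_\theta\colon\HH_\theta\to\TT$, one for each non-active direction, with the following properties.
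\begin{itemize}
\item[(RH1)] If $\alpha<\beta<\alpha+\pi/2$ are non-active, then $X_\beta(t)=S_{(\alpha,\beta)}(X_\alpha(t))$ for small $t\in\HH_\alpha\cap\HH_\beta$.
\item[(RH2)] $e^{Z/t}X_\theta(t)\to\xi$ as $t\to0$ in $\HH_\theta$.
\item[(RH3)] $X_\theta$ grows at most polynomially as $t\to\infty$.
\end{itemize}
We impose (RH1) and (RH2) only on closed subsectors, and we allow the meaning of `small' to depend on $\alpha$, $\beta$ and the subsector. This can only enlarge the set of solutions. Orientation conventions in the literature differ by the sign of $\langle\cdot,\cdot\rangle$, which affects none of our statements.

We call the BPS structure \emph{densely coupled} if there are an active class $\gamma_*$, a constant $c>0$ and a non-empty open interval $I$ such that the directions of the active classes $\gamma$ with
\begin{equation}\label{eq:coupled}
|\langle\gamma,\gamma_*\rangle|\geq c\,|\gamma|
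\end{equation}
are dense in $I$. If the form is non-degenerate on the span of the active classes, this just says that the active directions are dense in some interval (Lemma~\ref{le:nondeg}).

\begin{theorem}\label{thm:main}
Suppose that $(\Gamma,Z,\Omega)$ is densely coupled, and let $\xi\in\TT$ be arbitrary. Then no family of meromorphic maps $X_\theta\colon\HH_\theta\to\TT$ satisfies {\rm(RH1)} and {\rm(RH2)}. This remains true if $\HH_\theta$ is replaced by a half-disc $\HH_\theta\cap\{|t|<r_\theta\}$ whose radius depends arbitrarily on $\theta$.
\end{theorem}

Condition (RH3) plays no role, so the theorem also excludes solutions of the weak problem considered in \cite{All21}. In Section~\ref{sec:examples} we verify the hypotheses in two families.

\begin{corollary}\label{cor:examples}
The following BPS structures are convergent, and their Riemann--Hilbert problems have no solution for any constant term.
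\begin{itemize}
\item[i)] The BPS structure of a generic holomorphic quadratic differential with simple zeros on a closed Riemann surface of genus $g\geq2$.
\item[ii)] The BPS structure of an acyclic quiver with at least three arrows from a vertex $i$ to a vertex $j$, for a generic central charge with $0<\arg Z(e_j)<\arg Z(e_i)<\pi$.
\end{itemize}
\end{corollary}

Our second theorem shows how the problem can be repaired near the origin. For $R\geq0$ and $r>0$ let
\[
D_\theta(R,r)=\{t\in\CC^*:\ |t|<r,\ \Re(e^{i\theta}/t)>R\}.
\]
This is a half-disc for $R=0$. For $R>0$ it is the part near $0$ of a horodisc of $\HH_\theta$. Let $R_\xi$ be the supremum of $\bigl|\log|\xi(\gamma)|\bigr|/|\gamma|$ over the active classes. It is finite by the support property.

\begin{theorem}\label{thm:horo}
For every $\xi\in\TT$ and every $R>R_0+R_\xi$ there are radii $r_\theta>0$ and holomorphic maps $X_\theta\colon D_\theta(R,r_\theta)\to\TT$ satisfying {\rm(RH1)} and {\rm(RH2)}.
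\end{theorem}

For quadratic differentials $R_0=0$. If moreover $|\xi|=1$, the two theorems together give a complete answer: (RH1) and (RH2) can be solved on domains $D_\theta(R,r_\theta)$ if and only if $R>0$.

\medskip
\paragraph{\textbf{Known solutions and known obstructions}}
Uncoupled structures, in which all active classes commute, are treated in \cite{Bri19,Bar20,Bri20,Kos26}. Bridgeland and Masoero \cite{BM23} solved the problem for the $A_2$ quiver. Allegretti \cite{All21} solved the weak problem for a large class of quadratic differentials with poles and a distinguished constant term. Corollary~\ref{cor:examples} shows that his theorem has no analog for differentials without poles.

On the negative side, Barbieri \cite{Bar20} observed that holomorphic solutions can fail to exist already in the uncoupled case, and she allowed poles for this reason. Chuang and Tseng \cite{CT26} found obstructions at the two accumulation directions of a BPS structure attached to orientifolded conifolds. We know of no earlier result that decides the problem for a coupled structure with dense rays.

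\medskip
\paragraph{\textbf{One-sided limits and positivity}}
The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item[i)] The maps $X_\theta$ have one-sided limits at every wall, related by $\calK_\theta$. They also share one divergent asymptotic series, whose large order behavior is governed by the shortest active classes (Section~\ref{sec:asymptotics}).
\item[ii)] Long active classes near a direction $\theta$ converge, after rescaling, to a real class $\mu$. For Baire generic $\theta$, a meromorphic extension of $X_\theta$ forces the jumps at all nearby walls to be uniformly bounded. This is possible only if $|X_\theta(\mu)|\leq1$ on the whole half-disc (Proposition~\ref{prop:positive}).
\item[iii)] These inequalities for $\theta$ and $\theta+\pi$ force the asymptotic series of $\log X_\theta(\mu)$ to be purely imaginary along the line $\partial\HH_\theta$. This contradicts i).
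\end{itemize}
Comparing one-sided limits at a wall on which other walls accumulate is how Horn and M\"oller \cite[Section~6]{HM25} treat wall-crossing for path liftings. Here we need an analytic version. The large order estimate in i) is the classical Cauchy--Heine argument, see \cite{LR16}. Theorem~\ref{thm:horo} is proved by gluing along finitely many sectors, as in the theorems of Malgrange and Sibuya and in the approach of Kontsevich and Soibelman to resurgence \cite{KS22}.

\medskip
\paragraph{\textbf{Outlook}}
Our argument does not cover central charges that violate the rank one condition. Nor does it cover structures whose active directions accumulate on a Cantor set, since in step ii) every nearby wall has to be approached from both sides by good directions. We do not know whether solutions can exist in that case.

\section{Preliminaries}\label{sec:prelim}

In this section we pass to logarithmic coordinates and give the estimates for the maps $S_J$ that are used in the rest of the paper.

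\subsection{Logarithmic coordinates}
Let $\ft=\Hom(\Gamma,\CC)$, with the norm dual to the given one on $\Gamma_\RR$. Thus $|x(\gamma)|\leq\|x\|\,|\gamma|$ for active $\gamma$. We put $\gamma^\flat=\langle\gamma,\cdot\rangle\in\ft$ and fix $b,\ell>0$ such that $\|\gamma^\flat\|\leq b|\gamma|$ and $|\gamma|\geq\ell$ for all active $\gamma$. Sums over $\gamma$ always run over active classes.

Fix $\varepsilon\in\TT$ with values in $\{\pm1\}$. Every point of $\TT$ is of the form $\varepsilon e^{-x}$ with $x\in\ft$, and we write $\xi=\varepsilon e^{-x_0}$. In these coordinates \eqref{eq:K} reads $\calK_\theta(x)=x+k_\theta(x)$, where
\begin{equation}\label{eq:k}
k_\theta(x)=-\sum_{\theta(\gamma)=\theta}\Omega(\gamma)\log\bigl(1-\varepsilon(\gamma)e^{-x(\gamma)}\bigr)\,\gamma^\flat
\end{equation}
and $\log$ is the principal branch. By the rank one condition $\calK_\theta$ does not change the numbers $x(\gamma)$ appearing in \eqref{eq:k}. Hence $\calK_\theta^{-1}(x)=x-k_\theta(x)$.

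\subsection{Sector automorphisms}\label{sec:sector}
The \emph{height} of an active direction is the least $|\gamma|$ among its active classes. As in \cite[Appendix~B]{Bri19}, the map $S_J$ is the limit for $H\to\infty$ of the ordered composition of the finitely many $\calK_\theta$ with $\theta\in J$ of height at most $H$. We define $S_J^{-1}$ in the same way from the $\calK_\theta^{-1}$ in the reverse order. For non-active $\alpha\leq\beta$ we put $S_{\beta\alpha}=S_{(\alpha,\beta)}$ and $S_{\alpha\beta}=S_{(\alpha,\beta)}^{-1}$.

For $x\in\ft$, $\delta>0$ and a set $J$ of directions let
\[
w(J)=w(J;x,\delta)=\sum_{\theta(\gamma)\in J}|\Omega(\gamma)|\,|\gamma|\,e^{\delta|\gamma|-\Re x(\gamma)}.
\]
We denote closed balls in $\ft$ by $B(x,\delta)$.

\begin{lemma}\label{le:sector}
Let $J$ be an interval of length less than $2\pi$ with $w(J)\leq\min(\ell/2,\,\delta/(16b))$. Then the following hold for all subintervals $J''\subset J'\subset J$.
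\begin{itemize}
\item[i)] The limits $S_{J'}^{\pm1}$ exist uniformly on $B(x,\delta/2)$. They are holomorphic in its interior and move each point by at most $2b\,w(J')\leq\delta/8$.
\item[ii)] For $y\in B(x,\delta/2)$ we have $S_{J'}(y)=y+\sum_{\theta\in J'}k_\theta(y_\theta)$ for certain points $y_\theta$ with $\|y_\theta-y\|\leq2b\,w(J')$.
\item[iii)] $\|S_{J'}-S_{J''}\|\leq4b\,w(J'\setminus J'')$ on $B(x,\delta/2)$.
\item[iv)] $S_{\psi\beta}\circ S_{\beta\alpha}=S_{\psi\alpha}$ on $B(x,\delta/4)$ for all non-active $\alpha,\beta,\psi\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in B(x,\delta)$ and $\theta(\gamma)\in J$. Since $|\Omega(\gamma)|\geq1$, we have $|e^{-y(\gamma)}|\leq w(J)/\ell\leq1/2$. From $|\log(1-z)|\leq2|z|$ for $|z|\leq1/2$ we get
\[
\sum_{\theta\in J'}\ \sup_{B(x,\delta)}\|k_\theta\|\leq2b\,w(J')\leq\delta/8 .
\]
So a point of $B(x,\delta/2)$ stays in $B(x,3\delta/4)$ under all the finite compositions in question. By Cauchy's estimate, the Lipschitz constants of the $k_\theta$ on that ball add up to at most $(4/\delta)(\delta/8)=1/2$. Inserting further factors into a finite composition therefore changes it by at most $e^{1/2}<2$ times the sum of $\sup\|k_\theta\|$ over the new factors. This proves i) and iii). Statements ii) and iv) are clear for finite compositions, with $y_\theta$ the image of $y$ under the factors preceding $\calK_\theta$, and they pass to the limit.
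\end{proof}

We apply the lemma at the points $x(t)=Z/t+x_0$. Consider the finite measure
\[
\nu(J)=\sum_{\theta(\gamma)\in J}|\Omega(\gamma)|\,|\gamma|\,e^{-(R_0+1)|\gamma|}
\]
on the circle, whose atoms are the active directions. Suppose that $\cos(\psi-\arg t)\geq\kappa>0$ for all $\psi\in J$. Then $\Re x(t)(\gamma)\geq(\kappa/|t|-\|x_0\|)|\gamma|$ for $\theta(\gamma)\in J$, and so
\begin{equation}\label{eq:small}
w(J;x(t),\delta)\leq e^{-\kappa\ell/(2|t|)}\,\nu(J)
\end{equation}
once $|t|$ is small in terms of $\kappa$ and $\delta$.

\subsection{Local solutions}
\begin{definition}
A \emph{local solution of level $R\geq0$} is a family of meromorphic maps $X_\theta\colon D_\theta(R,r_\theta)\to\TT$, indexed by the non-active directions, that satisfies (RH1) and (RH2).
\end{definition}

Here a map to $\TT$ is meromorphic if each coordinate $t\mapsto X(t)(\gamma)$ is meromorphic and not identically zero. For every $R$, the small points of a closed subsector of $\HH_\theta$ lie in $D_\theta(R,r_\theta)$. By (RH2) we can write, at those points and in a unique way,
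\[
X_\theta=\varepsilon e^{-F_\theta},\qquad F_\theta(t)=x(t)+o(1).
\]
By \eqref{eq:small} and Lemma~\ref{le:sector} also $S_{\beta\alpha}(F_\alpha(t))=x(t)+o(1)$. Hence (RH1) is equivalent to
\begin{equation}\label{eq:jump}
F_\beta(t)=S_{\beta\alpha}(F_\alpha(t))\qquad(|\alpha-\beta|<\pi/2)
\end{equation}
for small $t$ in closed subsectors of $\HH_\alpha\cap\HH_\beta$. In particular $F_\beta-F_\alpha$ is exponentially small there.

\section{One-sided limits and the asymptotic series}\label{sec:asymptotics}

We fix a local solution of any level. Its radii $r_\theta$ are not assumed to be bounded below, so our first task is to obtain estimates that are uniform in $\theta$. We then determine the growth of the asymptotic series.

\subsection{Varying the direction}

\begin{proposition}\label{prop:limits}
There is $r_0>0$ such that the following hold for the sectors
\[
V_\theta=\{t:\ 0<|t|<r_0,\ |\arg t-\theta|<\pi/8\}.
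\]
\begin{itemize}
\item[i)] For non-active $\theta$, the map $F_\theta$ continues holomorphically to $V_\theta$ and satisfies $\|F_\theta(t)-x(t)\|\leq2$. Equation \eqref{eq:jump} holds on all of $V_\alpha\cap V_\beta$.
\item[ii)] For every $\theta$, the limits $F_\theta^\pm=\lim_{\alpha\to\theta^\pm}F_\alpha$ over non-active $\alpha$ exist locally uniformly on $V_\theta$, and $F_\theta^+=\calK_\theta(F_\theta^-)$.
\item[iii)] If $\theta$ is non-active and $\theta_n\to\theta$, then $F^\pm_{\theta_n}\to F_\theta$ locally uniformly on $V_\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose finitely many non-active directions $\alpha_j$ around the circle with gaps less than $\pi/16$. Take $r_0$ so small that each $F_{\alpha_j}$ is holomorphic and satisfies $\|F_{\alpha_j}(t)-x(t)\|\leq1$ for $0<|t|<r_0$ and $|\arg t-\alpha_j|\leq\pi/4$. We also require that, for $|t|<r_0$, the estimate \eqref{eq:small} and the hypothesis of Lemma~\ref{le:sector} hold with $x=x(t)$, $\delta=8$ and $J=[\arg t-\pi/3,\arg t+\pi/3]$.

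Given a non-active $\theta$, choose $j$ with $|\theta-\alpha_j|<\pi/16$. The map $S_{\theta\alpha_j}(F_{\alpha_j})$ is holomorphic on $V_\theta$ and within distance $2$ of $x(t)$. By \eqref{eq:jump} it agrees with $F_\theta$ for small $t$, so it is the desired continuation. Both sides of \eqref{eq:jump} are now holomorphic on the connected set $V_\alpha\cap V_\beta$ and agree for small $t$. This proves i).

For non-active $\alpha<\beta$, Lemma~\ref{le:sector} gives on $V_\alpha\cap V_\beta$ the bounds
\[
\|F_\beta-F_\alpha\|\leq2b\,\nu\bigl((\alpha,\beta)\bigr),\qquad
\|F_\beta-\calK_\theta(F_\alpha)\|\leq4b\,\nu\bigl((\alpha,\beta)\setminus\{\theta\}\bigr),
\]
the second one for $\alpha<\theta<\beta$. Since $\nu$ is finite, they imply ii). Since $\nu$ has no atom at a non-active direction, the first one also implies iii).
\end{proof}

\subsection{Large order behavior}
We call $\mu\in\Gamma_\RR$ \emph{coupled} if $\langle\gamma,\mu\rangle\neq0$ for some active $\gamma$. By the support property there is then a least value $m(\mu)$ of $|\gamma|$ among these classes.

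\begin{proposition}\label{prop:series}
There are $c_k\in\ft$, with $c_{-1}=Z$ and $c_0=x_0$, such that for every non-active $\theta$
\begin{equation}\label{eq:series}
F_\theta(t)\sim\sum_{k\geq-1}c_kt^k\qquad\text{as $t\to0$ in closed subsectors of $\HH_\theta$.}
\end{equation}
If $\mu$ is coupled and $m=m(\mu)$, then as $k\to\infty$
\begin{equation}\label{eq:large}
c_k(\mu)=\frac{(k-1)!}{2\pi i\,m^k}\Bigl(\sum_{|\gamma|=m}\Omega(\gamma)\,\xi(\gamma)\,\langle\gamma,\mu\rangle\,e^{-ik\theta(\gamma)}+o(1)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose a subdivision $\dots<\alpha_j<\varphi_j<\alpha_{j+1}<\dots$ of the circle by finitely many directions, with $\alpha_j$ non-active and $\alpha_{j+1}-\alpha_j<\pi/16$. Fix $r<r_0$. Let $\Sigma_j$ be the open sector of radius $r$ between $\varphi_{j-1}$ and $\varphi_j$, and put $G_j=F_{\alpha_{j+1}}-F_{\alpha_j}$. The function $F_{\alpha_j}(t)-x(t)$ is bounded on $\Sigma_j$. Adding the Cauchy integrals over the boundaries of all these sectors gives, for $t\in\Sigma_p$,
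\[
F_{\alpha_p}(t)-x(t)=\frac1{2\pi i}\sum_j\int_0^{re^{i\varphi_j}}\frac{G_j(s)}{s-t}\,ds+g(t).
\]
Here $g$ is the contribution of the circle $|s|=r$, and it is holomorphic on $|t|<r$. The $G_j$ are exponentially small at $0$. Expanding $1/(s-t)$ in powers of $t$, we see that $F_{\alpha_p}$ has an asymptotic expansion in closed subsectors of $\Sigma_p$. Its coefficients do not depend on $p$, and
\begin{equation}\label{eq:heine}
c_k=\frac1{2\pi i}\sum_j\int_0^{re^{i\varphi_j}}G_j(s)\,s^{-k-1}\,ds+O(r^{-k})\qquad(k\geq1).
\end{equation}
The constant term is $x_0$ by (RH2). The $c_k$ do not depend on the subdivision, because the differences $F_\beta-F_\alpha$ are exponentially small.

Now let $\theta$ be non-active and $|\varphi-\theta|<\pi/2$. We may choose the subdivision such that the ray of direction $\varphi$ passes through some $\Sigma_p$ with $|\alpha_p-\theta|<\pi/2$. In a thin sector around this ray $F_\theta-F_{\alpha_p}$ is exponentially small. By compactness \eqref{eq:series} follows.

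For \eqref{eq:large} we choose the subdivision such that the finitely many directions of height at most $2m$ are among the $\varphi_j$. Let $\arg s=\varphi_j$. By Lemma~\ref{le:sector}~ii),
\[
G_j(s)(\mu)=-\sum_{\alpha_j<\theta(\gamma)<\alpha_{j+1}}\Omega(\gamma)\langle\gamma,\mu\rangle\log\bigl(1-\varepsilon(\gamma)e^{-y_{\theta(\gamma)}(\gamma)}\bigr),
\]
where $y_\theta=x(s)+o(1)$ uniformly in $\theta$ as $s\to0$.

If $|\gamma|>2m$, then $\Re y_{\theta(\gamma)}(\gamma)\geq\bigl(3/(4|s|)+R_0+1\bigr)|\gamma|$ for small $s$, since $\cos(\pi/16)>3/4$. These classes contribute $O(e^{-3m/(2|s|)})$ in total. The remaining classes are finite in number and have direction $\varphi_j$, so for them
\[
\varepsilon(\gamma)e^{-y_{\theta(\gamma)}(\gamma)}=\bigl(\xi(\gamma)+o(1)\bigr)e^{-|\gamma|/|s|}.
\]
Those with $|\gamma|<m$ satisfy $\langle\gamma,\mu\rangle=0$. Consequently $G_j(s)(\mu)=(a_j+o(1))e^{-m/|s|}$, where $a_j$ is the sum of $\Omega(\gamma)\xi(\gamma)\langle\gamma,\mu\rangle$ over the active classes with $Z(\gamma)=me^{i\varphi_j}$.

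Finally, $\int_0^\infty e^{-m/\sigma}\sigma^{-k-1}d\sigma=(k-1)!\,m^{-k}$, and for any fixed $\sigma_0>0$ the range $\sigma\geq\sigma_0$ contributes only $O(\sigma_0^{-k})$. Substituting into \eqref{eq:heine} gives \eqref{eq:large}.
\end{proof}

The next statement says that, for all but countably many $\theta$, the series is not purely imaginary along $\partial\HH_\theta$.

\begin{corollary}\label{cor:notreal}
Let $\mu$ be coupled. Suppose that $2\theta$ is not congruent modulo $2\pi$ to a sum of two active directions. Then $\Re\bigl(c_k(\mu)(ie^{i\theta})^k\bigr)\neq0$ for some $k\geq1$.
\end{corollary}

\begin{proof}
Let $A$ be the non-empty finite set of active classes with $|\gamma|=m(\mu)$ and $\langle\gamma,\mu\rangle\neq0$. Put $\zeta_\gamma=ie^{i(\theta-\theta(\gamma))}$. By \eqref{eq:large}, the real part in question is a positive multiple of $u_k+o(1)$, where
\[
u_k=\sum_{\gamma\in A}\bigl(d_\gamma\zeta_\gamma^k+\overline{d_\gamma}\,\overline{\zeta_\gamma}^{\,k}\bigr)
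\]
with non-zero constants $d_\gamma$. The $\zeta_\gamma$ are pairwise distinct by the rank one condition. An equality $\zeta_\gamma=\overline{\zeta_{\gamma'}}$ would mean $2\theta\equiv\theta(\gamma)+\theta(-\gamma')$, which is excluded. Hence the averages of $|u_1|^2,\dots,|u_n|^2$ tend to $2\sum|d_\gamma|^2>0$. In particular $u_k$ does not tend to zero.
\end{proof}

\section{Asymptotic charges and the obstruction}\label{sec:obstruction}

We keep the local solution fixed and prove Theorem~\ref{thm:main}. The main step is Proposition~\ref{prop:positive}, which turns the existence of a meromorphic continuation into an inequality.

\subsection{Bounded jumps}
The jump of a solution at a wall is a power series in a single exponential. The following lemma bounds the coefficients of such a series from an analytic continuation that may go beyond its domain of convergence.

\begin{lemma}\label{le:fourier}
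Let $N\subset\CC$ be a domain and $N_0\subset N$ a disc. Let $L_n$ and $g_n$ be holomorphic on $N$, with $|g_n|\leq M$ and with $L_n$ converging locally uniformly to a non-constant function $L$. Suppose that
\[
g_n=\sum_{j\geq1}a_{n,j}\,e^{-j\lambda_nL_n}
\]
locally uniformly on $N_0$, where $\lambda_n\to+\infty$. If $\Re L$ is negative somewhere in $N$, then $\sup_j|a_{n,j}|\to0$.
\end{lemma}

\begin{proof}
Choose $t_0\in N_0$ and $t_1\in N$ with $\Re L(t_1)<0$, neither of them a critical point of $L$. Let $W$ be a connected open set containing both points, with $\overline W\subset N$ compact and $L'\neq0$ on $\overline W$.

By compactness there are $\rho,\kappa>0$ with the following property for all $t\in W$ and all large $n$: the function $L_n$ is defined and injective on the disc of radius $\rho$ about $t$, and the image of that disc contains the disc of radius $\kappa$ about $L_n(t)$. We may assume that the disc of radius $2\rho$ about $t_0$ lies in $N_0$.

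Let $n$ be so large that also $2\pi/\lambda_n<\kappa$. For $t\in W$ and $y\in[0,1]$ there is a unique point $\tau=\tau_n(t,y)$ with
\[
|\tau-t|<\rho,\qquad L_n(\tau)=L_n(t)+2\pi iy/\lambda_n .
\]
It depends holomorphically on $t$. Hence
\[
I_{n,j}(t)=\int_0^1g_n\bigl(\tau_n(t,y)\bigr)\,e^{j\lambda_nL_n(t)+2\pi ijy}\,dy
\]
is holomorphic on $W$. For $t$ near $t_0$ we can integrate term by term and find $I_{n,j}(t)=a_{n,j}$. So $I_{n,j}$ is constant, and evaluating it at $t_1$ gives $|a_{n,j}|\leq Me^{j\lambda_n\Re L_n(t_1)}$. The right hand side tends to zero uniformly in $j\geq1$.
\end{proof}

\subsection{Positivity in generic directions}
Let $\theta$ be non-active. An \emph{asymptotic charge} at $\theta$ is a limit $\mu=\lim\gamma_n/|\gamma_n|$ in $\Gamma_\RR$, where the $\gamma_n$ are active and $\theta(\gamma_n)\to\theta$. Then $Z(\mu)=e^{i\theta}$, and $-\mu$ is an asymptotic charge at $\theta+\pi$.

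For $X\in\TT$ the map $\gamma\mapsto\log|X(\gamma)|$ is additive. We extend it linearly to $\Gamma_\RR$ and set
\[
h_{\theta,\mu}(t)=-\log|X_\theta(t)|(\mu).
\]
This function is harmonic away from the discrete set where a coordinate of $X_\theta$ has a zero or a pole. It equals $\Re F_\theta(t)(\mu)$ for small $t$ in closed subsectors of $\HH_\theta$.

\begin{proposition}\label{prop:positive}
There is a meagre set $\calM$ of directions with the following property. Let $\theta\notin\calM$ be non-active and let $\mu$ be a coupled asymptotic charge at $\theta$. If $X_\theta$ continues meromorphically to a half-disc $D=D_\theta(0,r)$, then $h_{\theta,\mu}\geq0$ on $D$.
\end{proposition}

\begin{proof}
We first define $\calM$. Consider triples $(N_0,N,M)$, where $N$ is the interior of a simple polygon with vertices in $\QQ(i)$, where $N_0\subset N$ is a disc with center in $\QQ(i)$ and rational radius, and where $M$ is a positive integer. Let $E=E(N_0,N,M)$ be the set of non-active $\alpha$ such that $\overline{N_0}\subset V_\alpha$ and such that $F_\alpha|_{N_0}$ extends holomorphically to $N$ with norm at most $M$. The boundary of the closed set $\overline E$ is nowhere dense. Let $\calM$ be the union of these countably many boundaries.

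Now let $\theta$, $\mu$ and $D$ be as in the statement. Suppose that $h_{\theta,\mu}(t_1)<0$ at a point $t_1\in D$ where $X_\theta$ has no zero or pole. Join $t_1$ to a point of $V_\theta\cap D$ by a simple polygonal arc in $D$ that avoids the zeros and poles. Thickening the arc gives a polygon $N\ni t_1$ as above, whose closure lies in $D$ and contains no zero or pole, and a disc $N_0\subset N$ with $\overline{N_0}\subset V_\theta$. The logarithm $F_\theta$ continues from $N_0$ to a bounded map on $N$. So $\theta\in E=E(N_0,N,M)$ for some $M$. Since $\theta\notin\calM$, the set $E$ is dense in a neighborhood of $\theta$.

Write $\mu=\lim\gamma_n/|\gamma_n|$ and $\theta_n=\theta(\gamma_n)$. For large $n$, the direction $\theta_n$ is approached from both sides by elements of $E$. By Proposition~\ref{prop:limits}~ii) and Vitali's theorem, both $F_{\theta_n}^+$ and $F_{\theta_n}^-$ extend from $N_0$ to $N$ with norm at most $M$. By Proposition~\ref{prop:limits}~iii) and Vitali's theorem again, $F_{\theta_n}^-\to F_\theta$ locally uniformly on $N$.

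Let $\eta_n$ be the primitive class of which $\gamma_n$ is a positive multiple, and let $\lambda_n=|\eta_n|$. As $\theta_n\to\theta$ and $\theta_n\neq\theta$, no class occurs infinitely often among the $\eta_n$. Hence $\lambda_n\geq\|\eta_n\|\to\infty$. Choose $\gamma_*\in\Gamma$ with $\langle\mu,\gamma_*\rangle\neq0$, so that $\langle\eta_n,\gamma_*\rangle\neq0$ for large $n$. Put
\[
L_n=F_{\theta_n}^-(\eta_n)/\lambda_n,\qquad L=F_\theta(\mu),\qquad g_n=\bigl(F_{\theta_n}^+-F_{\theta_n}^-\bigr)(\gamma_*).
\]
Then $|g_n|\leq2M\|\gamma_*\|$ and $L_n\to L$ locally uniformly on $N$. The function $L$ is non-constant, because $F_\theta(t)(\mu)=e^{i\theta}/t+O(1)$ on $V_\theta$. Moreover $\Re L(t_1)=h_{\theta,\mu}(t_1)<0$.

On $N_0$, the identity $F_{\theta_n}^+=\calK_{\theta_n}(F_{\theta_n}^-)$ and the rank one condition give
\[
g_n=-\sum_{p\geq1}\Omega(p\eta_n)\,\langle p\eta_n,\gamma_*\rangle\log\bigl(1-\varepsilon(p\eta_n)e^{-p\lambda_nL_n}\bigr).
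\]
By the estimates in the proof of Lemma~\ref{le:sector}, this expands into an absolutely and locally uniformly convergent power series in $e^{-\lambda_nL_n}$. If $p$ is minimal with $\Omega(p\eta_n)\neq0$, then the $p$-th coefficient is $\pm\Omega(p\eta_n)\langle p\eta_n,\gamma_*\rangle$, a non-zero integer. This contradicts Lemma~\ref{le:fourier}.
\end{proof}

\subsection{The edge of the half-plane}
The expansion \eqref{eq:series} is not known to hold up to the boundary of $\HH_\theta$. Positivity nevertheless restricts its behavior there, by a Phragm\'en--Lindel\"of argument.

\begin{lemma}\label{le:edge}
Let $h\geq0$ be superharmonic on $\{\Re t>0,\ |t|<r\}$. Suppose that $h(t)\sim\Re\sum_{j\geq-1}a_jt^j$ as $t\to0$ in closed subsectors. Let $k\geq0$ and assume that $\Re(a_ji^j)=0$ for all $j<k$. Then $\Re(a_ki^k)\geq0$ and $\Re(a_k(-i)^k)\geq0$.
\end{lemma}

\begin{proof}
Replacing $h(t)$ by $h(\bar t)$ exchanges the two claims, so we prove the first. The function $P=\Re\sum_{j<k}a_jt^j$ is harmonic on $\CC^*$ and vanishes on the imaginary axis. Let $u=h-P$, so that $u\geq-P$. Write $t=i\rho e^{-i\psi}$ and consider the sector
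\[
\Sigma=\{0<\rho<r/2,\ 0<\psi<\psi_0\},\qquad\psi_0=1/(k+2).
\]
Let $v=\rho^k\sin k\psi$ if $k\geq1$, and $v=\psi$ if $k=0$. This function is harmonic and positive on $\Sigma$.

For large $C$, the function $u+Cv$ has non-negative lower limit at every point of $\partial\Sigma\setminus\{0\}$. On the side $\psi=0$ this follows from $u\geq-P$. On the arc $\rho=r/2$ it follows from $u\geq-P$ and $P=O(\psi)$. On the side $\psi=\psi_0$ we have $u=O(\rho^k)$ near $0$ by the asymptotic expansion, and $u\geq-P$ is bounded below away from $0$.

Near the vertex we have $u\geq-P\geq-C'/\rho$. For $\eta>0$ the superharmonic function $u+Cv+\eta\rho^{-2}\cos2\psi$ therefore tends to $+\infty$ at the vertex, and it is non-negative on $\Sigma$ by the minimum principle. Letting $\eta\to0$ gives $u\geq-Cv$ on $\Sigma$.

Now fix $\psi\in(0,\psi_0)$, divide by $\rho^k$ and let $\rho\to0$. We obtain $\Re(a_ki^ke^{-ik\psi})\geq-C\max(k,1)\,\psi$. The claim follows as $\psi\to0$.
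\end{proof}

\subsection{Proof of the main theorem}
We prove a more precise statement. It applies in particular to the solutions constructed in Section~\ref{sec:horo}.

\begin{theorem}\label{thm:precise}
Suppose that $(\Gamma,Z,\Omega)$ is densely coupled with interval $I$, and let $(X_\theta)$ be a local solution of any level. Then for all $\theta\in I$ outside a meagre set, at least one of $X_\theta$ and $X_{\theta+\pi}$ has no meromorphic continuation to a half-disc centered at $0$ in its half-plane.
\end{theorem}

\begin{proof}
Remove from $I$ the directions in $\calM\cup(\calM+\pi)$, the active directions, and the countably many directions excluded in Corollary~\ref{cor:notreal}. Let $\theta$ be one of the remaining directions. There are active classes $\gamma_n$ satisfying \eqref{eq:coupled} with $\theta(\gamma_n)\to\theta$. By the support property a subsequence of $\gamma_n/|\gamma_n|$ converges to an asymptotic charge $\mu$. It is coupled, since $|\langle\mu,\gamma_*\rangle|\geq c$.

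Put $p_k=\Re\bigl(c_k(\mu)(ie^{i\theta})^k\bigr)$. Then $p_{-1}=0$, because $c_{-1}(\mu)=Z(\mu)=e^{i\theta}$. By Corollary~\ref{cor:notreal} there is a least $k\geq0$ with $p_k\neq0$.

Suppose that both $X_\theta$ and $X_{\theta+\pi}$ continue to half-discs. By Proposition~\ref{prop:positive} the functions
\[
h_+(t)=h_{\theta,\mu}(e^{i\theta}t),\qquad h_-(t)=h_{\theta+\pi,-\mu}(-e^{i\theta}t)
\]
are non-negative for $\Re t>0$ and $|t|$ small. They are harmonic off a discrete set and bounded below, hence extend to superharmonic functions. By \eqref{eq:series} they have expansions as in Lemma~\ref{le:edge}, with coefficients
\[
a_j^+=c_j(\mu)\,e^{ij\theta},\qquad a_j^-=-c_j(\mu)\,(-e^{i\theta})^j .
\]
Here $\Re(a_j^+i^j)=p_j$ and $\Re(a_j^-(-i)^j)=-p_j$, so the hypothesis of the lemma holds in both cases. For $h_+$ the lemma gives $p_k\geq0$, and for $h_-$ it gives $-p_k\geq0$. This contradicts $p_k\neq0$.
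\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A family as in the theorem is a local solution of level $0$, so every $X_\theta$ is meromorphic on a half-disc. Since $I$ is not meagre, this contradicts Theorem~\ref{thm:precise}.
\end{proof}

\section{Solutions on horodiscs}\label{sec:horo}

In this section we prove Theorem~\ref{thm:horo}. We first solve the jump conditions for finitely many directions and then transport the result to all the others.

Fix finitely many cyclically ordered non-active directions $\alpha_j$ with gaps less than $\pi/16$. Let $W_j=\{0<|t|<r,\ \alpha_{j-1}<\arg t<\alpha_{j+1}\}$.

\begin{lemma}\label{le:glue}
For small $r$ there are holomorphic maps $y_j\colon W_j\to\ft$ with $y_j(t)=O(|t|)$ and
\[
x(t)+y_{j+1}(t)=S_{\alpha_{j+1}\alpha_j}\bigl(x(t)+y_j(t)\bigr)\qquad\text{on }W_j\cap W_{j+1}.
\]
\end{lemma}

\begin{proof}
We start with the linear problem. Constants $C$ are independent of $r$. Let $f_j$ be holomorphic on $W_j\cap W_{j+1}$ with $\|f_j(t)\|\leq a|t|^2$. Choose smooth functions $\chi_j$ of $\arg t$, equal to $0$ near $\alpha_j$ and to $1$ near $\alpha_{j+1}$. The formulas
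\[
u_j=-\chi_jf_j,\qquad u_{j+1}=(1-\chi_j)f_j\qquad\text{on }W_j\cap W_{j+1}
\]
define smooth maps $u_j$ on $W_j$ with $u_{j+1}-u_j=f_j$. Their derivatives $\partial u_j/\partial\bar t$ glue to a map $v$ on the punctured disc with $\|v(t)\|\leq Ca|t|$. The map
\[
U(t)=\frac t\pi\iint_{|s|<r}\frac{v(s)}{s\,(t-s)}\,dA(s)
\]
satisfies $\partial U/\partial\bar t=v$ and $\|U(t)\|\leq Car|t|$. Thus $(Tf)_j=u_j-U$ is holomorphic on $W_j$, depends linearly on $f$, and satisfies
\[
(Tf)_{j+1}-(Tf)_j=f_j,\qquad\|(Tf)_j(t)\|\leq Car|t| .
\]

Now put $f_j(t,y)=(S_{\alpha_{j+1}\alpha_j}-\mathrm{id})(x(t)+y)$. Apply \eqref{eq:small}, Lemma~\ref{le:sector} with $\delta=8$, and Cauchy's estimate. For small $r$ they show that both the norm and the Lipschitz constant of $f_j(t,\cdot)$ on $\|y\|\leq1$ are at most $|t|^2$. If $Cr^2<1$, the map $(y_j)\mapsto T\bigl(f_j(t,y_j(t))\bigr)$ is therefore a contraction of the unit ball in the space of tuples of bounded holomorphic maps. Its fixed point has the required properties.
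\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
Let $\delta=(R-R_0-R_\xi)/2$ and let $\theta$ be non-active. For $t$ with $\Re(e^{i\theta}/t)>R$ we choose $\arg t$ within $\pi/2$ of $\theta$. Let $J(t)$ be the smallest interval containing $\theta$ and $\arg t\pm\pi/16$. We claim that
\[
w\bigl(J(t);x(t),\delta\bigr)\to0\qquad\text{as $t\to0$ with $\Re(e^{i\theta}/t)>R$.}
\]
For small $t$ we have $\Re(e^{i\psi}/t)\geq R$ for all $\psi\in J(t)$. So the term of a class $\gamma$ in this sum is at most $|\Omega(\gamma)||\gamma|e^{-(R_0+\delta)|\gamma|}$, and these bounds are summable. Now fix $\gamma$. If $\theta(\gamma)\in J(t)$, then
\[
|\theta(\gamma)-\arg t|\leq\max\bigl(\pi/16,\ \pi/2-|\theta(\gamma)-\theta|\bigr).
\]
The right hand side is a constant less than $\pi/2$, as $\theta$ is non-active. Hence the term of $\gamma$ tends to zero, and the claim follows by dominated convergence.

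For small $r_\theta$, Lemma~\ref{le:sector} thus applies at every $t\in D_\theta(R,r_\theta)$, and we may also assume $\|y_j(t)\|<\delta/4$ there. Define
\[
F_\theta(t)=S_{\theta\alpha_j}\bigl(x(t)+y_j(t)\bigr)\qquad\text{for }t\in W_j\cap D_\theta(R,r_\theta).
\]
By Lemma~\ref{le:glue} and Lemma~\ref{le:sector}~iv) this does not depend on $j$. So $F_\theta$ is holomorphic, and $F_\theta(t)-x(t)\to0$ by Lemma~\ref{le:sector}~i). Equation \eqref{eq:jump} follows from \eqref{eq:small} and Lemma~\ref{le:sector}~iv). The maps $X_\theta=\varepsilon e^{-F_\theta}$ therefore satisfy (RH1) and (RH2).
\end{proof}

\section{Quadratic differentials and quivers}\label{sec:examples}

It remains to check the hypotheses of Theorem~\ref{thm:main} for the two families in Corollary~\ref{cor:examples}.

\begin{lemma}\label{le:nondeg}
Suppose that $\langle\cdot,\cdot\rangle$ is non-degenerate on the real span of the active classes and that the active directions are dense in some interval. Then the BPS structure is densely coupled.
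\end{lemma}

\begin{proof}
Choose a basis $\beta_1,\dots,\beta_n$ of the span consisting of active classes. Then $\max_j|\langle\cdot,\beta_j\rangle|$ is a norm on the span, so it dominates $c\,|Z(\cdot)|$ for some $c>0$. Thus every active class satisfies \eqref{eq:coupled} with $\gamma_*=\beta_j$ for some $j$. A finite union of nowhere dense sets is nowhere dense, so one of the $\beta_j$ has the required property.
\end{proof}

\subsection{Holomorphic quadratic differentials}
Let $q$ be a holomorphic quadratic differential with simple zeros on a closed Riemann surface of genus $g\geq2$. Let $\Sigma$ be the double cover on which $\sqrt q$ is a one-form. The lattice $\Gamma$ is the anti-invariant part of $H_1(\Sigma,\ZZ)$ with the intersection form, and $Z$ is integration of $\sqrt q$. Every saddle connection and every ring domain has a class in $\Gamma$, defined up to sign by its anti-invariant lift. The differential is \emph{generic} if parallel saddle connections have proportional classes. This holds outside countably many real hypersurfaces. For generic $q$, the invariant $\Omega(\gamma)$ is the number of saddle connections of class $\pm\gamma$ joining distinct zeros, minus twice the number of ring domains of class $\pm\gamma$. These are the Donaldson--Thomas invariants computed by Haiden \cite{Hai24}.

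We use three known facts.
\begin{itemize}
\item[a)] The number of saddle connections and ring domains of length at most $L$ is $O(L^2)$ \cite{Mas90}.
\item[b)] The directions of ring domains are dense in the circle \cite{Mas86}.
\item[c)] For generic $q$, every direction containing a saddle connection is active. This is read off from the classification of such directions in \cite[Proposition~5.4]{Hai24}; see also the list of BPS invariants in \cite[Section~6.2]{HM25}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:examples}~i)]
The structure is integral and of rank one by definition. The support property holds because the norm of a homology class is bounded by a constant times the flat length of any representative. By a) the structure is convergent with $R_0=0$. Every ring domain is bounded by saddle connections, so the active directions are dense by b) and c).

The surface can be triangulated by saddle connections. Since all zeros are branch points of the double cover, the classes of the edges span $\Gamma_\RR$. By c) and genericity each of them is proportional to an active class. So the active classes span $\Gamma_\RR$, on which the intersection form is non-degenerate. Now Lemma~\ref{le:nondeg} and Theorem~\ref{thm:main} apply.
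\end{proof}

\subsection{Acyclic quivers}
Let $Q$ be an acyclic quiver with $n$ vertices, and let $\Gamma=\ZZ^n$ carry the antisymmetrized Euler form. Let $Z$ map the standard basis vectors $e_1,\dots,e_n$ to the upper half-plane. We call $Z$ \emph{generic} if non-proportional dimension vectors have different phases. Let $M_d$ be the moduli space of $Z$-semistable representations of dimension vector $d$. By a theorem of Meinhardt and Reineke \cite{MR19}, the invariant $\Omega(\pm d)$ vanishes if there is no stable representation of dimension vector $d$, and otherwise
\begin{equation}\label{eq:IH}
|\Omega(\pm d)|=\dim IH^*(M_d,\QQ).
\end{equation}
All other invariants are zero. The BPS structure is thus integral and of rank one. The support property holds because the imaginary part of $Z(d)$ is comparable to $\|d\|$.

\begin{lemma}\label{le:quiver}
This BPS structure is convergent.
\end{lemma}

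\begin{proof}
It suffices to show that $|\Omega(d)|\leq e^{C\|d\|}$. Let $d$ be active. Let $\widetilde M_d$ be the smooth model of Engel and Reineke \cite{ER09}, with one framing arrow for each vertex. It is a smooth projective fine moduli space of representations of an acyclic quiver, it has dimension $D=O(\|d\|^2)$, and it maps onto $M_d$. By the decomposition theorem $IH^*(M_d,\QQ)$ is a direct summand of $H^*(\widetilde M_d,\QQ)$.

By King and Walter \cite{KW95}, the latter ring is generated by the Chern classes of the $n$ tautological bundles. Its dimension is therefore at most the number of monomials of degree at most $D$ in $n$ sequences of variables of degrees $1,2,3,\dots$. For every $\tau>0$ this number is at most
\[
e^{\tau D}\prod_{k\geq1}(1-e^{-\tau k})^{-n}\leq\exp\Bigl(\tau D+\frac{n\pi^2}{6\tau}\Bigr).
\]
Taking $\tau=1/\|d\|$ and using \eqref{eq:IH} gives the claim.
\end{proof}

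\begin{proof}[Proof of Corollary~\ref{cor:examples}~ii)]
Let $m\geq3$ be the number of arrows from $i$ to $j$. Representations supported on these two vertices are representations of the $m$-Kronecker quiver, and the hypothesis on $Z$ selects its non-trivial chamber. In that chamber every class $\gamma=ae_i+a'e_j$ with coprime $a,a'>0$ and $a^2+a'^2<maa'$ is active, see \cite{DM21,GL23}. The directions of these classes are dense in an interval. They satisfy $|\langle\gamma,e_i\rangle|=ma'\geq c|\gamma|$ for some $c>0$, because $a<ma'$. Since $e_i$ is active, the structure is densely coupled. We conclude by Lemma~\ref{le:quiver} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
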